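# Slow vortices and weak chaos in quantum trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computations in a rectangular billiard have suggested that the Lyapunov exponent of Bohmian trajectories guided by $N$ eigenfunctions of wave number $k$ grows as $Nk$. We prove that this law fails at high energy. For random superpositions of $N$ consecutive eigenstates, and outside an arbitrarily small fraction of the spectrum, the mean exponent is at most $\min\{N^2,(Nk)^{2/3}\}$ times a power of $\log k$. At fixed $N$, its growth is therefore at most polylogarithmic.

---

In the de Broglie–Bohm (dBB) theory, Born's rule can be regarded as an equilibrium law that other distributions approach dynamically [1,2]. This account relies on the instability of the trajectories, so it matters how strong that instability is.

Frisk [3] related the instability to the nodes of the wave function, and Wisniacki and Pujals [4] showed that one moving vortex suffices to produce it. Efthymiopoulos, Kalapotharakos and Contopoulos [5] traced it to scattering by the saddle that accompanies each moving vortex. The many-vortex case was studied by Wisniacki, Pujals and Borondo [6]. They superposed $N\le30$ eigenfunctions of a rectangle, with neighboring energies and random coefficients, and fitted the mean Lyapunov exponent to

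$$\bar\lambda=0.15\,Nk. \tag{1}$$

They then interpreted this law through the statistics of the number of vortices. Rigorous information is scarce. In one dimension the exponent vanishes [7]. In two dimensions we know of no estimate better than the immediate $O(k^2)$ given by the velocity gradient.

In this Letter we prove upper bounds that lie far below Eq. (1). The reason is a separation of time scales. A particle circles a vortex in a time of order $k^{-2}$, while the vortex pattern changes only at the beat frequencies of the superposition, which are of order $N$. For slowly varying incompressible flows, heuristic arguments give an exponent equal to the slow frequency times a logarithm [8], although a larger percolation scaling has also been proposed [9]. We turn the former picture into an inequality. We then control it in the presence of vortices, walls and degenerate stagnation points.

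We set $\hbar=m=1$. The pilot wave $\psi$ defines

$$\rho=|\psi|^2,\qquad \mathbf j=\operatorname{Im}(\bar\psi\nabla\psi),\qquad \dot{\mathbf r}=\mathbf v=\mathbf j/\rho .$$

The billiard is $\mathcal B=(0,1)\times(0,A)$. Any $A>0$ is allowed, including the value $1+\pi/2$ of Ref. [6]. We write $f\lesssim g$ when $f\le Cg$ with $C$ depending only on $A$. The eigenfunctions and energies are

$$\phi_a=2A^{-1/2}X_aY_a,\quad X_a=\sin\alpha_ax,\quad Y_a=\sin\beta_ay,\quad E_a=|\mathbf k_a|^2/2,$$

where $\mathbf k_a=(\alpha_a,\beta_a)=(\pi n_x,\pi n_y/A)$. Given a set $S$ of $N\ge2$ modes, we take

$$\psi=\sum_{a\in S}c_ae^{-iE_at}\phi_a ,$$

with $c$ uniformly distributed on the unit sphere of $\mathbb C^N$. Expectation over $c$ is denoted by $\mathbb E$. We put

$$k=\max_S|\mathbf k_a|,\quad L=\log k,\quad \omega_{ab}=E_a-E_b,\quad \Delta=1+\max_S|\omega_{ab}|,\quad d_{ab}=|\mathbf k_a-\mathbf k_b|.$$

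Note that $N\lesssim k^2$, $\Delta\le k^2$, and $d_{ab}\gtrsim1$ for $a\ne b$.

Almost every trajectory exists for all times and avoids the nodes and walls, and the flow transports $\rho$ [10]. Thus

$$\langle F\rangle=\mathbb E\int_{\mathcal B}\rho F\,d\mathbf r$$

is an invariant average for the joint motion of $c$ and $\mathbf r$. The bound

$$\rho|\nabla\mathbf v|\lesssim|\psi||\nabla\nabla\psi|+|\nabla\psi|^2 \tag{2}$$

gives $\langle|\nabla\mathbf v|\rangle\lesssim k^2$. By the subadditive ergodic theorem,

$$\lambda=\lim_{t\to\infty}t^{-1}\log\|\partial\mathbf r(t)/\partial\mathbf r(0)\|$$

exists almost surely, and $\bar\lambda=\langle\lambda\rangle\lesssim k^2$. Also $\lambda\ge0$, because the Jacobian determinant is a ratio of two values of the stationary process $\rho$.

Our main result concerns blocks of consecutive levels. Order the spectrum as $E_1\le E_2\le\cdots$, and let $S_m=\{m+1,\dots,m+N\}$.

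**Theorem 1.** *Let $2\le N\le n$ and $0<\varepsilon<1/2$. For all but $\varepsilon n$ of the blocks $S_m$ with $n\le m<2n$,*

$$\bar\lambda\lesssim\varepsilon^{-11}(\log k)^{21}\min\{N^2,(Nk)^{2/3}\}. \tag{3}$$

For these blocks $\bar\lambda/(Nk)\lesssim\varepsilon^{-11}L^{21}k^{-1/2}$, whatever the value of $N$. The powers of $\varepsilon$ and $L$ have not been optimized.

Theorem 1 follows from a bound for individual sets of modes. Call a pair $\{a,b\}$ *$\kappa$-transverse* if

$$\min\{\alpha_a,\alpha_b,\beta_a,\beta_b,|\alpha_a-\alpha_b|,|\beta_a-\beta_b|\}\ge\kappa k .$$

Call $S$ *$\kappa$-spread* if at least half of its pairs are $\kappa$-transverse. For $d\ge0$ define

$$\Gamma^2=\frac{k^2}{N^2}\sum_{d_{ab}>d}\frac{\omega_{ab}^2}{d_{ab}^2},\qquad \Omega^2=\frac1{N^2}\sum_{d_{ab}\le d}\omega_{ab}^2,\qquad \Theta=\Delta+\Gamma+k\sqrt\Omega ,$$

where the sums run over pairs $a<b$.

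**Theorem 2.** *If $S$ is $\kappa$-spread, then $\bar\lambda\lesssim\kappa^{-4}L^5\,\Theta$ for every $d\ge0$.*

For example, if the wave vectors are separated by a fixed fraction of $k$, the choice $d=0$ gives $\Theta=O(\Delta)$. The exponent is then controlled by the energy spread instead of the energy.

To prove these results, let us first consider any planar flow that obeys the continuity equation. We use the frame formed by the velocity and its area-normalized normal, familiar from the study of noisy Hamiltonian systems [11]. We add to it a shear, which is a first step of adiabatic averaging.

Write $\mathbf a^\perp=(-a_2,a_1)$ and $\mathbf a\wedge\mathbf b=\mathbf a^\perp\cdot\mathbf b$. A subscript $t$ denotes a partial derivative, and a dot denotes the derivative along a trajectory. Suppose that

$$\mathbf j_t=\nabla^\perp G+\mathbf f . \tag{4}$$

Fix $\mu,\eta,\delta>0$. For a tangent vector $\xi$, put

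$$p=\frac{\mathbf v\cdot\xi}{|\mathbf v|^2},\qquad u=\rho\,\mathbf v\wedge\xi,\qquad \tilde u=u+Gp,\qquad \|\xi\|_*^2=\mu^2p^2+\tilde u^2 .$$

Let $\chi=\chi_0(|\mathbf v|/\eta)\,\chi_0(\rho/\delta)$, where $\chi_0$ increases smoothly from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. On the support of $\chi$, let $\ell=\sup_\xi|\log(\|\xi\|_*/|\xi|)|$.

**Lemma 1.** *If these quantities are stationary along the trajectories, then $\bar\lambda\le\langle R\rangle$, where*

$$R=\chi R_*+(1-\chi)|\nabla\mathbf v|+\ell|\dot\chi|,$$

$$\rho R_*=C\Big(1+\frac{G^2}{\mu^2}\Big)\Big[\frac{\mu|\nabla\mathbf v|}{|\mathbf v|^2}+\Big(\rho+\frac{\mu}{|\mathbf v|^2}\Big)\frac{|\mathbf v_t|}{|\mathbf v|}\Big]+\frac{\rho|G_t|+|\mathbf j||\mathbf f|}{\mu}. \tag{5}$$

*Proof.* With $J=\partial\mathbf v/\partial\mathbf r$, we have

$$\dot\xi=J\xi,\qquad \dot{\mathbf v}=J\mathbf v+\mathbf v_t,\qquad \dot\rho=-\rho\operatorname{tr}J.$$

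Since $\xi=p\mathbf v+u\mathbf v^\perp/(\rho|\mathbf v|^2)$, differentiation gives

$$\dot p=-\nu p+\sigma u,\qquad \dot u=(\mathbf j_t\wedge\mathbf v)\,p+\nu u,$$

where

$$\nu=\frac{\mathbf v\cdot\mathbf v_t}{|\mathbf v|^2},\qquad \sigma=\frac{\mathbf v^\perp\cdot[(J+J^T)\mathbf v+\mathbf v_t]}{\rho|\mathbf v|^4}.$$

By Eq. (4), $\mathbf j_t\wedge\mathbf v=-\dot G+G_t+\mathbf f\wedge\mathbf v$. The large term $\dot G$ cancels in the equation for $\tilde u$, and we obtain

$$\dot p=-(\nu+\sigma G)p+\sigma\tilde u,$$

$$\dot{\tilde u}=(G_t+\mathbf f\wedge\mathbf v-2\nu G-\sigma G^2)\,p+(\nu+\sigma G)\tilde u .$$

Hence the logarithmic derivative of $\|\xi\|_*$ is at most

$$C(1+G^2/\mu^2)(|\nu|+\mu|\sigma|)+(|G_t|+|\mathbf f||\mathbf v|)/\mu\le R_* .$$

It follows that $\chi\log\|\xi\|_*+(1-\chi)\log|\xi|$ has derivative at most $R$. This function differs from $\log|\xi|$ by at most $\chi\ell$, so

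$$\log\|\partial\mathbf r(t)/\partial\mathbf r(0)\|\le(\chi\ell)(0)+(\chi\ell)(t)+\int_0^tR\,dt'.$$

By stationarity, the boundary terms divided by $t$ tend to zero in probability. Birkhoff's theorem completes the proof. ∎

The difficulty in Eq. (5) lies in the denominators. We need to average

$$F_1=\frac{|\nabla\mathbf v|}{|\mathbf v|^2+\Delta},\qquad F_2=\frac{|\mathbf v_t|}{|\mathbf v|+\sqrt\Delta}.$$

The covariance of $(\psi,\nabla\psi)$ degenerates at the walls, and it may also degenerate along interior curves. We handle all degeneracies together by means of logarithmic derivatives.

**Lemma 2.** *Let $f\not\equiv0$ be a real trigonometric polynomial in $\pi x$, or in $\pi y/A$, of degree $O(k)$ and with values in any Euclidean space. Then, for $\Lambda\ge2$, its integral along a side of $\mathcal B$ satisfies*

$$\int\min\{|f'|/|f|,\Lambda\}\lesssim k\log\Lambda .$$

*Proof.* If $f$ is scalar, factor it as a polynomial in $w=e^{i\pi x}$, times a power of $w$. This gives $|f'/f|\lesssim k+\sum_j|w-w_j|^{-1}$, with $O(k)$ roots $w_j$. The function $\min\{\cdot,\Lambda\}$ is subadditive, and each root contributes $O(\log\Lambda)$.

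If $f$ is vector valued, let $\gamma$ be a standard Gaussian vector. At each point, $|\gamma\cdot f'|/|\gamma\cdot f|\ge|f'|/(100|f|)$ with probability at least $1/2$. It then suffices to average the scalar bound over $\gamma$. ∎

Let $\Phi=(\phi_a)_{a\in S}$ and $e=\Phi/|\Phi|$. Denote by $s_1\ge s_2$ the singular values of the differential of $e$. Only $s_1$ has to be bounded from below.

**Lemma 3.** *If $S$ is $\kappa$-spread, there are functions $h(x)$ and $\tilde h(y)$ such that, almost everywhere,*

$$1/s_1\lesssim\kappa^{-4}k^{-2}\min\{h(x),\tilde h(y)\}.$$

*The integrals of $\min\{h,\Lambda\}$ and $\min\{\tilde h,\Lambda\}$ are $\lesssim k\log(N\Lambda)$.*

*Proof.* Put $P_a=X_a'/X_a$, $Q_a=Y_a'/Y_a$ and $w_{ab}=X_aX_b'-X_a'X_b$. Let $h$ be the mean, over the transverse pairs, of

$$h_{ab}=k+|P_a|+|P_b|+|w_{ab}'/w_{ab}| .$$

There are fewer than $N^2$ pairs, so $\min\{h,\Lambda\}$ is at most the mean of $\min\{h_{ab},N^2\Lambda\}$. The integral bound now follows from Lemma 2.

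For the pointwise bound we may drop the normalization constant of the $\phi_a$. Let $(q_1,q_2)=\nabla\log|\Phi|$ and $M_i=1+|q_i|/k$. Then

$$s_1^2+s_2^2=|\Phi|^{-2}\sum_ab_a,\qquad b_a=X_a^2Y_a^2\big[(P_a-q_1)^2+(Q_a-q_2)^2\big].$$

We shall use $X_a^2=\alpha_a^2/(\alpha_a^2+P_a^2)$ and its analogue for $Y_a$.

For each mode, either $b_a\ge k^2X_a^2Y_a^2$, or both $|P_a-q_1|$ and $|Q_a-q_2|$ are at most $k$. In the second case $X_a^2Y_a^2\lesssim(M_1M_2)^{-2}$. Therefore

$$|\Phi|^2\le k^{-2}\sum_ab_a+CN(M_1M_2)^{-2}.$$

If the first term on the right is the larger, then $s_1\gtrsim k\ge k^2/h$, as required. Otherwise

$$s_1^2\gtrsim N^{-1}\sum_a(M_1M_2)^2b_a . \tag{6}$$

Let $a$ belong to a transverse pair. We have

$$(P_a-q_1)^2+(Q_a-q_2)^2\ge\min\{(P_a-q_1)^2/k^2,1\}\,\big[k^2+(Q_a-q_2)^2\big].$$

Since $k+|Q_a|\le M_2(k+|Q_a-q_2|)$ and $\beta_a\ge\kappa k$, we also have

$$M_2^2Y_a^2\big[k^2+(Q_a-q_2)^2\big]\gtrsim\kappa^2k^2.$$

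Together these give

$$(M_1M_2)^2b_a\gtrsim\kappa^2t_a^2,\qquad t_a=M_1|X_a|\min\{|P_a-q_1|,k\}.$$

If $|P_a-q_1|>k$, then $t_a\ge k|X_a|\gtrsim\kappa k^2/(k+|P_a|)$. If $|P_a-q_1|\le k$, then $M_1|X_a|\gtrsim\kappa$, so $t_a\gtrsim\kappa|P_a-q_1|$. When both members of a transverse pair are in the latter case, we use $w_{ab}'=(\alpha_a^2-\alpha_b^2)X_aX_b$ to get

$$|P_a-P_b|=|\alpha_a^2-\alpha_b^2|\,|w_{ab}/w_{ab}'|\ge\kappa^2k^2/h_{ab}.$$

In all cases, then, $t_a+t_b\gtrsim\kappa^3k^2/h_{ab}$. At least half of the pairs are transverse, so Eq. (6) and Jensen's inequality give $s_1\gtrsim\kappa^4k^2/h$. Exchanging $x$ and $y$ gives $\tilde h$. ∎

We can now carry out the average over the coefficients.

**Lemma 4.** *Let $S$ be $\kappa$-spread and fix $M\ge1$. There is a set $Z\subset\mathcal B$ of area $\lesssim k^{-M}$ such that, with constants depending also on $M$,*

$$\int_{\mathcal B\setminus Z}\mathbb EF_1\,d\mathbf r\lesssim\kappa^{-4}L^3,\qquad \int_{\mathcal B\setminus Z}\mathbb EF_2\,d\mathbf r\lesssim\Delta L .$$

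*Proof.* Using exterior products in $\mathbb R^N$, consider the three vector-valued trigonometric polynomials

$$\Phi,\qquad \mathcal J=(\Phi\wedge\partial_x\Phi,\ \Phi\wedge\partial_y\Phi),\qquad \mathcal W=\Phi\wedge\partial_x\Phi\wedge\partial_y\Phi .$$

Let $T_x$ be the sum of $|\partial_xf|/|f|$ over these three functions $f$, omitting $\mathcal W$ if it vanishes identically. Define $T_y$ likewise, and put $T=T_x+T_y$. Let $Z$ be the set where $T$, $h$ or $\tilde h$ exceeds $k^{M+2}$. Its area is $\lesssim k^{-M}$ by Lemmas 2 and 3.

Fix a generic point outside $Z$, and let subscripts on $e$ denote derivatives. Rotate the axes so that $e_1\perp e_2$ and $|e_i|=s_i$ at this point. Note that $s_1\le T$, so $\log(2+s_1)\lesssim L$.

We first bound the second derivatives of $e$. In the identity

$$\partial_i(e\wedge e_l)=e_i\wedge e_l+e\wedge e_{il},$$

the two terms on the right are orthogonal. Since $e\wedge\nabla e=\mathcal J/|\Phi|^2$, it follows that

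$$|e\wedge e_{il}|\lesssim s_1T . \tag{7}$$

Next, $e\wedge e_1\wedge e_2=\mathcal W/|\Phi|^3$ has norm $s_1s_2$, and so its derivative

$$e\wedge e_{1i}\wedge e_2+e\wedge e_1\wedge e_{2i}$$

has norm $\lesssim s_1s_2T$. This also holds if $\mathcal W\equiv0$. Let $\Pi$ be the projection onto the orthogonal complement of $e$ and $e_1$. With Eq. (7), we obtain $|\Pi e_{2i}|\lesssim s_2T$.

The remaining derivative is controlled by the eigenvalue equation. With $D=\operatorname{diag}(k^2/2-E_a)$, it reads $\nabla^2\Phi=(2D-k^2)\Phi$, and $\|D\|\le\Delta$. Hence

$$\Pi(e_{11}+e_{22})=-2(\partial_2\log|\Phi|)\,e_2+2\Pi De .$$

We conclude that

$$\Pi e_{il}=V_{il}+U_{il},\qquad |V_{il}|\lesssim s_2T,\qquad |U_{il}|\le2\Delta , \tag{8}$$

with $V_{il}$ and $U_{il}$ in the range of $\Pi$.

The functions $F_1$ and $F_2$ do not depend on the length of $c$, so we may take $c$ to be a complex Gaussian vector with standard real and imaginary parts. Write

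$$c=\zeta e+(\zeta/z)(g'+ig),\qquad z=|\zeta|.$$

Here $g$ and $g'$ are standard real Gaussian vectors orthogonal to $e$, and $\zeta,g,g'$ are independent. The variable $z$ has density $ze^{-z^2/2}$. Since $\mathbf v=\operatorname{Im}\nabla\log(c\cdot e)$,

$$v_l=\frac{g\cdot e_l}{z},\qquad \partial_iv_l=\frac{g\cdot e_{il}}{z}-\frac{(g'\cdot e_i)\,v_l+(g'\cdot e_l)\,v_i}{z}.$$

Write $g\cdot e_i=s_ig_i$, with $g_1,g_2$ independent and standard, and put $\mathcal N=s_1^2g_1^2+s_2^2g_2^2+\Delta z^2$. Equations (7) and (8) give

$$F_1\lesssim\frac{z}{\mathcal N}\Big(s_1T|g_1|+\sum_{i,l}|g\cdot V_{il}|+\sum_{i,l}|g\cdot U_{il}|\Big)+\frac{|g'\cdot\nabla e|}{\sqrt{\mathcal N}} . \tag{9}$$

For a standard normal variable $\gamma$ and $s,r>0$, direct integration shows that

$$\mathbb E\frac1{s^2\gamma^2+r^2}\lesssim\frac1{sr},\qquad \mathbb E\frac{(1+|\gamma|)^2}{s|\gamma|+r}\lesssim\frac{\log(2+s/r)}{s}. \tag{10}$$

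We apply these bounds to Eq. (9) at fixed $z$, with the abbreviation $\mathcal L=\log(2+s_1/z)$.

* The first term has mean $\lesssim zT\mathcal L/s_1$.
* In the $V$ terms, $g_1$ is independent of the numerator and of $g_2$. Integrating over $g_1$ leaves at most $Cz|g\cdot V_{il}|/[s_1(s_2|g_2|+z)]$. Given $g_2$, the mean of $|g\cdot V_{il}|$ is $\lesssim s_2T(1+|g_2|)$. The factor $s_2$ therefore cancels, and the mean is again $\lesssim zT\mathcal L/s_1$. If $s_2=0$, these terms vanish.
* The $U$ terms have mean $\lesssim\sqrt\Delta/s_1\le k/s_1$.
* The last term has mean $\lesssim\mathcal L$.

Averaging over $z$, we find

$$\mathbb EF_1\lesssim L\big[1+(k+T_x+T_y)/s_1\big].$$

In the terms containing $k$ and $T_y$, bound $1/s_1$ by means of $h(x)$ and integrate first in $y$. In the term containing $T_x$, use $\tilde h(y)$ and integrate first in $x$. By Lemmas 2 and 3, each of the two integrations contributes $O(kL)$. This proves the first estimate.

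For $F_2$, a global time-dependent phase turns the Schrödinger equation into $\dot c=iDc$. Consequently

$$F_2\lesssim\frac{|Dc\cdot\nabla e|+|c\cdot\nabla e|\,|Dc\cdot e|/z}{s_1|g_1|+z}.$$

Given $\zeta$ and $g_1$, the vector $c$ is Gaussian, with bounded covariance and with mean of length at most $z+|g_1|$. The conditional mean of the numerator is thus $\lesssim\Delta s_1(1+1/z)(1+z+|g_1|)^2$. Equation (10) and the average over $z$ give $\mathbb EF_2\lesssim\Delta L$. ∎

It remains to find a decomposition (4) in which $G$ is slow and $\mathbf f$ is small.

*Proof of Theorem 2.* The current is

$$\mathbf j=\sum_{a<b}\operatorname{Im}(z_{ab})\,\mathbf J_{ab},\qquad z_{ab}=\bar c_ac_be^{i\omega_{ab}t},\qquad \mathbf J_{ab}=\phi_a\nabla\phi_b-\phi_b\nabla\phi_a .$$

Each $\mathbf J_{ab}$ is a sum of at most sixteen plane waves of amplitude $O(k)$. Their wave vectors $(\pm\alpha_a\pm\alpha_b,\pm\beta_a\pm\beta_b)$ have length at least $d_{ab}$. Moreover, $\nabla\cdot\mathbf J_{ab}=2\omega_{ab}\phi_a\phi_b$. Splitting each wave into its transverse and longitudinal parts, we get

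$$\mathbf J_{ab}=\nabla^\perp H_{ab}+\mathbf f_{ab},\qquad |H_{ab}|\lesssim k/d_{ab},\qquad |\mathbf f_{ab}|\lesssim|\omega_{ab}|/d_{ab}.$$

Equation (4) then holds with

$$G=\sum_{d_{ab}>d}\omega_{ab}\operatorname{Re}(z_{ab})H_{ab},$$

$$\mathbf f=\sum_{d_{ab}>d}\omega_{ab}\operatorname{Re}(z_{ab})\,\mathbf f_{ab}+\sum_{d_{ab}\le d}\omega_{ab}\operatorname{Re}(z_{ab})\,\mathbf J_{ab}.$$

The real and imaginary parts of the $z_{ab}$ are mutually orthogonal, with second moments at most $N^{-2}$. At every point, the $L^2$ norms with respect to $c$ therefore satisfy

$$\|G\|_2\lesssim\Gamma,\quad \|G_t\|_2\lesssim\Delta\Gamma,\quad \|\mathbf f\|_2\lesssim\Delta\Gamma/k+k\Omega,\quad \|\mathbf j\|_2\lesssim k,\quad \|\rho\|_2\lesssim1. \tag{11}$$

We need two further probabilistic facts. First, a quadratic form $q$ in Gaussian variables obeys $\|q\|_p\le(p-1)\|q\|_2$ for $p\ge2$ [12]. The same holds on the sphere, up to a constant. Indeed, the length of a Gaussian vector is independent of its direction, and after normalization its even moments are at least $1$ and its fourth moment is at most $2$. Taking $p$ proportional to $L$, we find at each point that

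$$\rho\le C_ML\quad\text{and}\quad|G|\le C_ML\Gamma, \tag{12}$$

except with probability $k^{-M}$.

Second, $\operatorname{Prob}(\rho\le s)\le\min\{1,Ns/|\Phi|^2\}$. By Jensen's inequality this is at most $s^{1/4}N^{-1}\sum_a|\phi_a|^{-1/2}$, whence

$$\int_{\mathcal B}\operatorname{Prob}(\rho\le s)\,d\mathbf r\lesssim s^{1/4}. \tag{13}$$

Now apply Lemma 1 with $\mu=L^2\Theta$, $\eta=\sqrt\Delta$ and $\delta=k^{-20}$. On the support of $\chi$, the map $\xi\mapsto(\mu p,\tilde u)$ has entries bounded by a fixed power of $k$. Its determinant is $\mu\rho\ge\delta$, so $\ell\lesssim L$. The derivative of the cutoff satisfies

$$|\dot\chi|\lesssim\Big(|\nabla\mathbf v|+\frac{|\mathbf v_t|}{|\mathbf v|}\Big)\mathbf 1_{\eta\le|\mathbf v|\le2\eta,\ \rho\ge\delta}+|\nabla\mathbf v|\,\mathbf 1_{\rho\le2\delta}.$$

Collecting terms,

$$\begin{aligned}\rho R\lesssim{}&\mathbf 1_{\rho\ge\delta}\Big(1+\frac{G^2}{\mu^2}\Big)\Big[(\mu+L\rho\Delta)F_1+\Big(\frac\mu\Delta+L\rho\Big)F_2\Big]\\&+\frac{\rho|G_t|+|\mathbf j||\mathbf f|}{\mu}+L\rho|\nabla\mathbf v|\,\mathbf 1_{\rho\le2\delta}.\end{aligned}$$

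We average the three terms over $c$ and integrate them over $\mathcal B$.

By Eq. (2), $\rho|\nabla\mathbf v|\lesssim k^4$, so Eq. (13) shows that the third term contributes $O(1)$. By Eq. (11), the second contributes $\lesssim(\Delta\Gamma+k^2\Omega)/\mu\lesssim\Theta$.

Since $\rho|\nabla\mathbf v|$ and $\rho|\mathbf v_t|$ are bounded by powers of $k$, the first term is everywhere $\lesssim k^{M_0}$ for an absolute constant $M_0$. Choose $M=M_0$. The set $Z$ and the event on which Eq. (12) fails then contribute $O(1)$. Elsewhere the first term is $\lesssim\mu(F_1+F_2/\Delta)$, and by Lemma 4 it contributes $\lesssim\mu\kappa^{-4}L^3=\kappa^{-4}L^5\Theta$. ∎

To pass to consecutive levels, we must show that nearby energies rarely come with nearby wave vectors. This needs no Diophantine condition on $A$.

*Proof of Theorem 1.* By Weyl's law, $E_j$ is comparable to $j$. All the blocks considered thus have the same $k$ and $L$ up to constants, and $n$ is comparable to $k^2$. We shall discard four families of blocks, each with at most $\varepsilon n/4$ members.

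Each spectral gap lies in fewer than $N$ blocks, so the widths of the blocks add up to $O(Nn)$. After discarding a first family, we have $\Delta\le\Delta_*=CN/\varepsilon$.

For $d\ge1$, let us count all pairs of distinct modes with wave numbers $O(k)$ such that $|\omega_{ab}|\le\Delta_*$ and $|\alpha_a-\alpha_b|\le d$. In terms of their quantum numbers, put $l=|n_x^2-n_x'^2|$ and $l'=|n_y^2-n_y'^2|$. Then

$$l\lesssim dk,\qquad l,l'\lesssim k^2,\qquad |l-l'/A^2|\lesssim\Delta_* .$$

A nonzero $l$ arises from at most $2\tau(l)$ pairs $(n_x,n_x')$, where $\tau$ is the divisor function. We use the classical bounds [13]

$$\sum_{l\le x}\tau(l)\lesssim x\log x,\qquad \sum_{l\le x}\tau(l)^2\lesssim x\log^3x\qquad(x\ge2).$$

The pairs with $ll'=0$ number $\lesssim k\Delta_*L$. The others number $\lesssim\sum\tau(l)\tau(l')$, and there are two cases.

* If $\Delta_*\ge dk$, then $l'\lesssim\Delta_*$, and the sum is $\lesssim\Delta_*dkL^2$.
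* If $\Delta_*<dk$, then $l'\lesssim dk$, and each of $l,l'$ determines the other up to $O(\Delta_*)$ choices. The inequality $\tau(l)\tau(l')\le\tau(l)^2+\tau(l')^2$ bounds the sum by $C\Delta_*dkL^3$.

The same count applies with $\alpha$ and $\beta$ exchanged.

Let $f_m(d)$ be the number of pairs in $S_m$ with $\min\{|\alpha_a-\alpha_b|,|\beta_a-\beta_b|\}\le d$. Each pair lies in at most $N$ blocks. Summing over the retained blocks, we get

$$\frac1n\sum_mf_m(d)\lesssim\frac{L^3}{\varepsilon}\,N^2\,\frac dk\qquad(d\ge1). \tag{14}$$

Take $\kappa=c_0\varepsilon^2/L^3$, with $c_0$ a small constant. If $\kappa k<1$, Eq. (3) already follows from $\bar\lambda\lesssim k^2$. Otherwise, Eq. (14) and Markov's inequality give $f_m(\kappa k)\le N(N-1)/8$ outside a second family.

Only $O(\kappa k^2)$ modes have $\min\{\alpha_a,\beta_a\}<\kappa k$, and each lies in at most $N$ blocks. Outside a third family, a block therefore contains at most $N/8$ such modes. In the remaining blocks at most $N(N-1)/4$ pairs fail to be transverse, so these blocks are $\kappa$-spread.

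Finally, apply Markov's inequality to Eq. (14) at each of the $O(L)$ dyadic values of $d$ between $1$ and $Ck$, and recall that $d_{ab}\gtrsim1$. Outside a fourth family,

$$\#\{a<b:\ d_{ab}\le d\}\le BN^2d/k\quad\text{for all }d>0,\qquad B=CL^4/\varepsilon^2 .$$

Dyadic summation then yields

$$\Gamma^2\lesssim B\Delta^2k/d,\qquad \Omega^2\lesssim B\Delta^2d/k .$$

For $d=k/(2BN^2)$ no pair has $d_{ab}\le d$, so $\Omega=0$ and $\Theta\lesssim BN^2/\varepsilon$. For $d=k(N/k^2)^{2/3}$ we get $\Theta\lesssim B(Nk)^{2/3}/\varepsilon$. Theorem 2 now gives Eq. (3). ∎

The conclusion does not depend on sampling the initial position from Born's rule. If that position is uniform in $\mathcal B$, Eq. (13) gives $\operatorname{Prob}(\lambda>\Lambda)\lesssim s^{1/4}+\bar\lambda/(s\Lambda)$ for every $s>0$. Optimizing over $s$, this probability is $\lesssim(\bar\lambda/\Lambda)^{1/5}$.

Lemma 1 also applies to the classical problem mentioned at the outset. Let $H(\mathbf r,\theta)$ be a centered stationary Gaussian field on $\mathbb R^2\times\mathbb R$, with compactly supported spectrum and nondegenerate spatial gradient. Let $\mathbf v=\nabla^\perp H(\mathbf r,\omega t)$, with $\omega<1/2$. By incompressibility, the field seen from a particle is stationary [14]. We take

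$$\rho=1,\quad G=\omega H_\theta,\quad \mathbf f=0,\quad \mu=\eta^2=\omega,\quad \delta=1/2.$$

The velocity has a bounded Gaussian density. Given $\mathbf v$, the other derivatives of $H$ have moments bounded by powers of $1+|\mathbf v|$. Equation (5) therefore gives $\langle\chi R_*\rangle=O(\omega\log\omega^{-1})$. The region $|\mathbf v|\le2\eta$ has probability $O(\omega)$. On the part of it that meets the support of $\chi$, we have $\ell=O(\log\omega^{-1}+\log(1+|H_\theta|))$. Hence

$$\bar\lambda=O(\omega\log\omega^{-1}).$$

This proves the upper bound in the scaling argued for in Ref. [8]. It excludes the scaling $\omega^{1/2}\log\omega^{-1}$ of Ref. [9] for the mean exponent, although it does not restrict the growth rate of material lines.

The limits of these results should be stated. They are upper bounds, and we have not proved that $\bar\lambda$ is positive or that Eq. (3) is sharp. They are asymptotic, so they do not conflict with the data of Ref. [6] in the range computed there. In addition, the blocks of that work are centered on the states with $n_x=n_y$, a sparse family which Theorem 1 cannot single out. For any particular such block, Theorem 2 gives a bound in terms of its wave vectors.

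Let us finally consider the classical limit, which Ref. [6] left open. Restoring $\hbar$ at fixed momentum makes $k$ proportional to $1/\hbar$ and multiplies the exponent by $\hbar$. Equation (1) would leave a nonzero exponent in a classically integrable billiard. Theorem 1 gives instead $O(\hbar N^2|\log\hbar|^{21})$ for typical blocks. This tends to zero, the classical value, whenever $N=O(\hbar^{-b})$ with $b<1/2$.

In conclusion, the linear growth of the dBB Lyapunov exponent with the wave number cannot persist across the spectrum of a rectangular billiard. For a fixed number of consecutive eigenstates the growth is typically at most polylogarithmic, and for any number of them the exponent typically falls short of Eq. (1) by a power of $k$. The instability is limited by the slow rate at which the vortex pattern changes, rather than by the speed of the particles within it.
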